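\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{Fractional Sobolev seminorms on thin domains:\\ uniform dimension reduction and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Gagliardo seminorms in $W^{s,p}$ on thin sets $\omega\times\e S$ of any codimension, with $1\le p<\infty$. We show that a single explicit scaling gives strong $L^p$ compactness and Mosco convergence, however $s\in(0,1)$ depends on $\e$. This is deduced from a theorem for arbitrary radial nonincreasing kernels, which contains a necessary and sufficient condition for compactness. For $H^s$ on films $\omega\times(0,\e)$ we then determine the term that follows the dimension-reduction limit of Braides, Pinamonti and Solci, for every $s\in(0,1)$ and every Lipschitz domain $\omega$. For $s<\frac12$ the nonlocal limit has a local correction, and for $s\ge\frac12$ the local limit has a nonlocal one. The expansion holds for the solution operators in norm. It gives two-term asymptotics of all eigenvalues, and the exact rate of convergence: $\e^{|2s-1|}$ if $s\ne\frac12$, and $1/|\log\e|$ if $s=\frac12$.

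\smallskip
{\bf Keywords:} thin domains, Gagliardo seminorm, Mosco convergence, $K$-functional, rate of convergence, regional fractional Laplacian.

{\bf MSC codes:} 49J45, 46E35, 35R11, 35B25, 74K35
\end{abstract}

\section{Introduction}
A variational theory of thin bodies has to identify a lower-dimensional energy, and then to say how accurately this energy describes a body of small positive thickness. For local functionals the first question is classically answered by $\Gamma$-convergence \cite{LDR}. Here we address both questions for the seminorms
\[
\lfloor u\rfloor^p_s(\Omega_\e)=\int_{\Omega_\e}\int_{\Omega_\e}\frac{|u(X)-u(Y)|^p}{|X-Y|^{d+sp}}\,dX\,dY,
\qquad \Omega_\e=\omega\times\e S,
\]
where $\omega\subset\R^n$ and $S\subset\R^k$ are bounded Lipschitz domains, $|S|=1$ and $d=n+k$.

Our starting point is the work of Braides, Pinamonti and Solci \cite{BPS}, preceded by \cite{BS,BPS0}, on the case $p=2$, $S=(0,1)$. For $s<\frac12$ they obtain the $\Gamma$-limit $\lfloor u\rfloor^2_{s+1/2}(\omega)$ at scale $\e^2$. They obtain multiples of the Dirichlet integral at scale $\e^2|\log\e|$ for $s=\frac12$, and at scale $\e^{3-2s}/(1-s)$ for $s>\frac12$, including $s\to1$. Their compactness results are in weak $L^2$ or in $L^1_{\rm loc}$; strong $L^2$ compactness in the three regimes is stated in \cite[Section 9.4]{Game}. The transition $s_\e\to\frac12$ and the case $p\neq2$ are outlined in \cite{BPS}. Ansini and Tribuzio \cite{AT} treat convolution-type energies on films, possibly inhomogeneous and nonconvex, with $p>1$ and a vanishing range of interaction, so that their limits are local. Nonlocal equations on thin sets were studied earlier in \cite{PR,PRS}. We know of no previous error estimate for the limits in \cite{BPS}.

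Our first result covers all values of the parameters at once.

\smallskip
\noindent{\bf Uniform dimension reduction (Theorem \ref{thm-gag}).}
{\em Let $1\le p<\infty$, $k\ge1$ and $s_\e\to s_0\in[0,1]$. Divided by
\[
\frac{\e^{2k}}{1-s_\e}\int_\e^1r^{p(1-s_\e)-k-1}\,dr,
\]
the energies $\lfloor u\rfloor^p_{s_\e}(\Omega_\e)$ are equicoercive in strong $L^p$, up to additive constants, and converge in the sense of Mosco. The limit is an explicit multiple of $\lfloor u\rfloor^p_{s_0+k/p}(\omega)$ if $s_0+\frac kp<1$, and of $\int_\omega|\nabla u|^p$ otherwise.}

\smallskip
This is a special case of Theorem \ref{thm-gen}, which allows any family of radial nonincreasing kernels and characterizes those for which compactness holds. The same method gives a two-sided slicing estimate, uniform in $\e$ and $s$ (Theorem \ref{thm-slice}). The lack of such an estimate is pointed out in \cite[Section 4.4]{BPS}.

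Our main result goes one order further, in the setting of \cite{BPS}.

\smallskip
\noindent{\bf Next term and sharp rate (Theorem \ref{thm-main}).}
{\em Let $p=2$, $S=(0,1)$ and $s\in(0,1)$. Minimum problems with an $L^2$ load are described, up to higher-order terms, by the expansion
\begin{equation}\label{formal}
\frac1{\e^2}\lfloor u\rfloor_s^2(\Omega_\e)\approx\cB(u)+\ell_\e\int_\omega|\nabla u|^2dx,
\qquad
\ell_\e=\begin{cases}\kappa_s\,\e^{1-2s}&s\ne\frac12,\\[1mm] \frac{\sigma_n}n|\log\e|+\kappa_*&s=\frac12.\end{cases}
\end{equation}
Here $\cB(u)$ is $\lfloor u\rfloor^2_{s+1/2}(\omega)$ if $s<\frac12$, and a finite part of this divergent integral if $s\ge\frac12$. The solution operators converge in the $L^2$ operator norm at the exact rate $\e^{|2s-1|}$ if $s\neq\frac12$, and $1/|\log\e|$ if $s=\frac12$. No other normalization of the energy gives a better rate.}

\smallskip
In \eqref{formal}, $\sigma_n$ is the measure of the unit sphere of $\R^n$ and, with $\psi=\Gamma'/\Gamma$,
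\begin{equation}\label{kappa}
\kappa_s=\frac{\pi^{n/2}\,\Gamma(s+\frac12)}{(2s-1)(1-s)(3-2s)\Gamma(s+\frac d2)},
\qquad
\kappa_*=\frac{\sigma_n}{2n}\Big(3+\psi(1)-\psi\big(1+\tfrac n2\big)\Big).
\end{equation}
Thus the local and the nonlocal limit of \cite{BPS} are both present for every $s$, and they exchange their order of magnitude at $s=\frac12$. For $s<\frac12$ the Dirichlet integral has a negative coefficient. The smaller term in \eqref{formal} is always the one of higher differential order, so it can only be evaluated on minimizers with some extra regularity. The orders differ by $|s-\frac12|<\frac12$, while on a Lipschitz domain minimizers gain almost half a derivative. This is why the whole range of $s$ is reached with no smoothness assumption on $\omega$.

Several tools are adapted from other contexts. The comparison of averaged differences with a $K$-functional goes back to \cite{JS}; see \cite{GKS} for metric spaces. Mollification in lower bounds is used in \cite{Brezis,Ponce} for the Bourgain--Brezis--Mironescu formula \cite{BBM}, and general kernels in that formula are analyzed through their limit measures in \cite{DDP,GS}. Our regularity lemma follows the method of Savar\'e \cite{Savare}, which was applied to other fractional boundary-value problems in \cite{BN,MY}.

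\smallskip
Section 2 fixes the notation, and Section 3 contains the estimates that are uniform in the thickness. The limits are computed in Section 4 and the next term in Section 5. The constants in \eqref{kappa} are evaluated in the Appendix.

\section{Notation and preliminaries}
The sets $\omega\subset\R^n$ and $S\subset\R^k$ ($n,k\ge1$) are open, bounded, connected and Lipschitz, with $|S|=1$. We set $\Omega=\omega\times S$ and $R=1+\operatorname{diam}\Omega$, and take $0<\e\le\frac12$ and $1\le p<\infty$. We write $a\wedge b=\min\{a,b\}$, and $a\simeq b$ if $c\,b\le a\le C\,b$. In Sections 2--4 the positive constants $c,C$ depend only on $\omega$, $S$ and $p$.

For $U=\omega$ or $U=S$, of dimension $N$, we have
\begin{gather}
|U\cap B_r(x)|\simeq(1\wedge r)^N\qquad(x\in U,\ r>0),\label{density}\\
\int_{U\cap(U-h)}|w(x+h)-w(x)|^pdx\le C|h|^p\int_U|\nabla w|^pdx\qquad(w\in W^{1,p}(U)).\label{transl}
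\end{gather}
The latter follows from the extension theorem and the Poincar\'e inequality. By convention, $\int_\omega|\nabla u|^p=+\infty$ if $p>1$ and $u\notin W^{1,p}(\omega)$; for $p=1$ this symbol is the total variation.

\subsection{Scaled energies}
Points of $\Omega$ are written $X=(x,t)$ and $Y=(y,\tau)$. A function $u$ on $\Omega_\e$ is identified with $v(x,t)=u(x,\e t)$. Functions independent of $t$ are called {\em planar}, and are identified with functions on $\omega$. We set
\[
|(x,t)|_\e=\big(|x|^2+\e^2|t|^2\big)^{1/2},\qquad\nabla_\e=(\nabla_x,\e^{-1}\nabla_t).
\]
A {\em kernel} is a nonincreasing function $J_\e\colon(0,\infty)\to[0,\infty)$. For $A\subset\omega$ open it defines
\[
E_\e(v;A)=\iint_{(A\times S)^2}|v(X)-v(Y)|^pJ_\e(|X-Y|_\e)\,dX\,dY,\qquad E_\e(v)=E_\e(v;\omega),
\]
and the planar kernels
\[
j^t_\e(h)=\int_SJ_\e(|(h,t-\tau)|_\e)\,d\tau,\qquad j_\e(h)=\int_Sj_\e^t(h)\,dt.
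\]
The superlevel sets of $\tau\mapsto J_\e(|(h,t-\tau)|_\e)$ are balls centred at $t$, with radii independent of $t$. Hence \eqref{density} gives
\begin{equation}\label{jt}
j^t_\e(h)\simeq j_\e(h)\qquad(t\in S).
\end{equation}

For $J_\e(r)=r^{-q}$, $q=d+sp$, we write $\cA_\e$, $g^t_\e$, $g_\e$ instead of $E_\e$, $j^t_\e$, $j_\e$. Then
\begin{equation}\label{gsize}
\cA_\e(v)=\e^{-2k}\lfloor u\rfloor_s^p(\Omega_\e),\qquad g_\e(h)\simeq|h|^{-q}\big(1\wedge|h|/\e\big)^k.
\end{equation}
For the lower bound on $g_\e$, integrate only over $\e|t-\tau|<|h|$. For the upper bound, either drop $\e|t-\tau|$ or integrate in $\tau$ over all of $\R^k$.

Limits as $\e\to0$ are taken along an arbitrary sequence. {\em Mosco convergence} in $L^p(\Omega)$ means that the liminf inequality holds along weakly converging sequences, and that recovery sequences can be chosen strongly converging. It implies sequential $\Gamma$-convergence in both topologies.

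\subsection{Fractional spaces on Lipschitz sets}
In Section 5 we use the following standard facts \cite{Grisvard,McLean}. The spaces $H^\beta(\omega)$, $\beta\ge0$, consist of the restrictions of functions in $H^\beta(\R^n)$, and form an interpolation scale. If $0\le\theta<\frac12$ and $0<r\le2R$, then
\begin{equation}\label{hardy}
\|w\|_{L^2(\{\operatorname{dist}(\cdot,\partial\omega)\le r\})}\le C_\theta\, r^\theta\|w\|_{H^\theta(\R^n)},\qquad
\|1_\omega w\|_{H^\theta(\R^n)}\le C_\theta\|w\|_{H^\theta(\R^n)}.
\end{equation}
Both estimates come from the fractional Hardy inequality on the two sides of $\partial\omega$; see \cite[Section 1.4.4]{Grisvard}.

\section{Estimates uniform in the thickness}
For $v\in L^p(\Omega)$ and $r>0$ let
\[
K_\e(r,v)=\inf\big\{\|v-w\|_p+r\|\nabla_\e w\|_p:\ w\in W^{1,p}(\Omega)\big\}.
\]
This quantity vanishes only if $v$ is constant, so the infimum is always attained up to a factor $2$. By definition,
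\begin{equation}\label{Kmono}
K_\e(r,v)\ge(1\wedge r/\rho)\,K_\e(\rho,v)\qquad(r,\rho>0).
\end{equation}
Let $V_\e(r)=r^n(1\wedge r/\e)^k$. We compare $K_\e$ with the full, horizontal and vertical averages
\begin{align*}
G_r(v)&=\frac1{V_\e(r)}\iint_{\Omega^2\cap\{|X-Y|_\e<r\}}|v(X)-v(Y)|^p\,dX\,dY,\\
G_r^{\rm h}(v)&=\frac1{r^n}\int_S\iint_{\omega^2\cap\{|x-y|<r\}}|v(x,t)-v(y,t)|^p\,dx\,dy\,dt,\\
G_r^{\rm v}(v)&=\frac1{(1\wedge r/\e)^k}\int_\omega\iint_{S^2\cap\{\e|t-\tau|<r\}}|v(x,t)-v(x,\tau)|^p\,dt\,d\tau\,dx.
\end{align*}

\begin{lemma}[Interactions at a single scale]\label{lem-K}
For $0<r\le2R$ we have
\[
K_\e(r,v)^p\simeq G_r(v)\simeq G^{\rm h}_r(v)+G^{\rm v}_r(v).
\]
\end{lemma}

\begin{proof}
Let $\varphi(X,Y)$ be the function $(1-|X-Y|_\e/r)^+$ divided by its integral over $Y\in\Omega$. By \eqref{density}, this integral and the measure of $\{Y\in\Omega:|X-Y|_\e<r\}$ are comparable to $V_\e(r)$. Therefore, with derivatives taken in $X$,
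\[
\varphi+r|\nabla_\e\varphi|\le\frac C{V_\e(r)}1_{\{|X-Y|_\e<r\}},\qquad\int_\Omega\varphi\,dY=1,\qquad\int_\Omega\nabla_\e\varphi\,dY=0.
\]
For $w(X)=\int_\Omega\varphi(X,Y)v(Y)\,dY$ we obtain
\[
|w(X)-v(X)|+r|\nabla_\e w(X)|\le\frac C{V_\e(r)}\int_{\Omega\cap\{|X-Y|_\e<r\}}|v(Y)-v(X)|\,dY.
\]
H\"older's inequality now gives $K_\e(r,v)^p\le CG_r(v)$.

Inserting $v(y,t)$ between $v(x,t)$ and $v(y,\tau)$, and integrating out the free variable in each of the two terms, gives $G_r\le C(G^{\rm h}_r+G^{\rm v}_r)$.

Finally, for every $w\in W^{1,p}(\Omega)$ we have $(G_r^{\rm h}+G_r^{\rm v})(v-w)\le C\|v-w\|_p^p$. By \eqref{transl} in $\omega$ and in $S$, we also have $(G_r^{\rm h}+G_r^{\rm v})(w)\le Cr^p\|\nabla_\e w\|_p^p$. Thus $(G_r^{\rm h}+G_r^{\rm v})(v)\le CK_\e(r,v)^p$.
\end{proof}

\begin{proposition}[Approximation by planar functions]\label{prop-key}
Let $v\in L^p(\Omega)$ and $\e\le\rho\le1$. There is $w_\rho\in W^{1,p}(\omega)$ such that
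\begin{equation}\label{wrho}
\|v-w_\rho\|_p+\rho\|\nabla w_\rho\|_p\le CK_\e(\rho,v).
\end{equation}
Moreover, for every kernel,
\begin{equation}\label{key}
N_\e(\rho)\,K_\e(\rho,v)^p\le CE_\e(v),\qquad\hbox{where }N_\e(\rho)=\int_{B_R}(1\wedge|h|/\rho)^pj_\e(h)\,dh.
\end{equation}
\end{proposition}

\begin{proof}
Take $w$ optimal for $K_\e(\rho,v)$ up to a factor $2$, and let $w_\rho=\int_Sw\,dt$. Then $\|\nabla w_\rho\|_p\le\|\nabla_\e w\|_p$, and $\|w-w_\rho\|_p\le C\e\|\nabla_\e w\|_p$ by the Poincar\'e inequality in $S$. This proves \eqref{wrho}.

There is a positive measure $\nu$ on $(0,2R]$ such that $J_\e(l)=\nu((l,2R])$ for all but countably many $l\in(0,2R)$. By Fubini's theorem,
\[
E_\e(v)=\int V_\e(r)G_r(v)\,d\nu(r),\qquad N_\e(\rho)\le C\int V_\e(r)(1\wedge r/\rho)^p\,d\nu(r).
\]
Estimate \eqref{key} follows from Lemma \ref{lem-K} and \eqref{Kmono}.
\end{proof}

\begin{theorem}[Two-sided slicing]\label{thm-slice}
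Uniformly in $s\in(0,1)$ and $\e$, we have
\begin{align}
\cA_\e(v)&\simeq\int_{B_{2R}}K_\e(|h|,v)^pg_\e(h)\,dh\label{AK}\\
&\simeq\int_S\iint_{\omega^2}\frac{|v(x,t)-v(y,t)|^p}{|x-y|^{d+sp}}\Big(1\wedge\frac{|x-y|}\e\Big)^kdx\,dy\,dt+\frac1{\e^{k+sp}}\int_\omega\lfloor v(x,\cdot)\rfloor_s^p(S)\,dx.\nonumber
\end{align}
\end{theorem}

\begin{proof}
Integrate the equivalences of Lemma \ref{lem-K} against $V_\e(r)r^{-q-1}dr$ on $(0,2R)$. Then use \eqref{gsize}, Fubini's theorem, and the following estimates for $0<l\le R$:
\[
\int_l^{2R}\frac{dr}{r^{q+1}}\simeq\frac1{l^{q}},\qquad
\int_l^{2R}\frac{(1\wedge r/\e)^k}{r^{q+1}}\,dr\simeq\frac{(1\wedge l/\e)^k}{l^{q}},\qquad
\int_l^{2R}\frac{r^n\,dr}{r^{q+1}}\simeq\frac1{l^{k+sp}}.
\]
They are uniform in $s$ because $q\le d+p$, $q-k\ge1$ and $q-n\ge1$.
\end{proof}

\section{The dimension-reduction limit}
\subsection{General kernels}
Given kernels $J_\e$, consider the measures $\mu_\e=|h|^pj_\e(h)\,dh$ on $\overline B_R$. We assume that they are finite and converge weakly$^*$ to some $\mu$. For any kernels with $0<\mu_\e(\overline B_R)<\infty$, this holds after normalizing the mass and passing to a subsequence. By monotonicity, $j_\e(h)\le C|h|^{-n-p}\mu_\e(\overline B_R)$. Helly's theorem and dominated convergence away from the origin then show that
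\[
\mu=\alpha\delta_0+|h|^pj_0(h)\,dh,
\]
with $\alpha\ge0$ and $j_0$ radial and nonincreasing. Let $c_{n,p}$ be the mean of $|e_1|^p$ over the unit vectors $e\in\R^n$, and set
\[
E_0(u;A)=\alpha\,c_{n,p}\int_A|\nabla u|^p+\iint_{A^2}|u(x)-u(y)|^pj_0(x-y)\,dx\,dy.
\]
We define $E_0=E_0(\,\cdot\,;\omega)$ on planar functions, and $E_0=+\infty$ on the rest of $L^p(\Omega)$.

\begin{theorem}[Compactness criterion and Mosco limit]\label{thm-gen}
The following are equivalent:

{\rm(a)} $\alpha>0$ or $j_0\notin L^1(B_R)$;

{\rm(b)} every sequence $v_\e$ with zero mean and $\sup_\e E_\e(v_\e)<\infty$ is precompact in $L^p(\Omega)$.

\noindent If they hold, the cluster points in {\rm(b)} are planar, and $E_\e$ Mosco converges to $E_0$.
\end{theorem}

\begin{proof}
{\bf Step 1.} {\em Smooth planar functions.}
Let $w\in C_c^\infty(\R^n)$ and let $A\subset\omega$ be open. Denote by $\Phi(r)$ the mean over $|h|=r$ of $|h|^{-p}\int_{A\cap(A-h)}|w(x+h)-w(x)|^pdx$. This function extends continuously to $[0,R]$, with $\Phi(0)=c_{n,p}\int_A|\nabla w|^p$. Since $\mu_\e$ is radial,
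\begin{equation}\label{smooth}
E_\e(w;A)=\int\Phi(|h|)\,d\mu_\e\longrightarrow E_0(w;A).
\end{equation}

{\bf Step 2.} {\em Equivalence of {\rm(a)} and {\rm(b)}.}
For fixed $\rho$,
\[
N_\e(\rho)=\int\frac{d\mu_\e}{\max\{|h|,\rho\}^p}\longrightarrow N_0(\rho):=\frac\alpha{\rho^p}+\int_{B_R}(1\wedge|h|/\rho)^pj_0\,dh.
\]
Under (a), $N_0(\rho)\to\infty$ as $\rho\to0$. Let $v_\e$ have zero mean and $E_\e(v_\e)\le1$. By Proposition \ref{prop-key}, for small $\e$ the functions $v_\e$ lie within distance $CN_0(\rho)^{-1/p}$ of a bounded subset of $W^{1,p}(\omega)$, which is precompact in $L^p(\omega)$. Since $\rho$ is arbitrary, the sequence is totally bounded and its cluster points are planar.

If (a) fails, let $w_i$ be $\sin(ix_1)$ minus its mean, for $i\in\mathbb N$. By \eqref{smooth}, $\lim_\e E_\e(w_i)\le C\|j_0\|_{L^1}$. If $i(\e)\to\infty$ slowly enough, the energies of $w_{i(\e)}$ are bounded. These functions tend weakly to $0$, and no subsequence tends to $0$ strongly. So (b) fails.

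\smallskip
{\bf Step 3.} {\em Lower bound.}
Assume (a), and let $v_\e\rightharpoonup u$. We may suppose that $E_\e(v_\e)$ has a finite limit. By Step 2, $u$ is planar and $v_\e\to u$ strongly. Let $A\Subset\omega$, and let $\eta$ be a mollifier on $\R^n$ of radius smaller than $\operatorname{dist}(A,\partial\omega)$. Extend all functions by zero and, convolving in $x$ only, set $w=\eta*u$ and $z=\eta*(v_\e-u)$. Jensen's inequality gives $E_\e(v_\e)\ge E_\e(w+z;A)$.

Fix $x\ne y$. Let $b=w(x)-w(y)$ and $b^*=p|b|^{p-2}b$, with $b^*=0$ if $b=0$. By convexity, and by the symmetry of the kernel in $t$ and $\tau$,
\begin{multline*}
\iint_{S^2}|b+z(x,t)-z(y,\tau)|^pJ_\e(|X-Y|_\e)\,dt\,d\tau\\
\ge|b|^pj_\e(x-y)+b^*\int_S\big(z(x,t)-z(y,t)\big)j_\e^t(x-y)\,dt.
\end{multline*}
The last term contains only horizontal differences, and
\[
|b^*|\le C_{\eta,u}|x-y|^{p-1},\qquad|z(x,t)-z(y,t)|\le\|\nabla\eta\|_\infty|x-y|\,\|v_\e(\cdot,t)-u\|_{L^1(\omega)}.
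\]
Using \eqref{jt} and integrating over $A^2$, we get
\[
E_\e(v_\e)\ge E_\e(w;A)-C_{\eta,u}\,\mu_\e(\overline B_R)\,\|v_\e-u\|_{L^1(\Omega)}.
\]
By \eqref{smooth}, $\lim_\e E_\e(v_\e)\ge E_0(\eta*u;A)$. We conclude by letting the radius of $\eta$ tend to $0$, using the lower semicontinuity of $E_0(\,\cdot\,;A)$, and then letting $A$ increase to $\omega$.

\smallskip
{\bf Step 4.} {\em Upper bound.}
By \eqref{transl}, $E_0$ is continuous on $W^{1,p}(\omega)$. So \eqref{smooth} and density give the limsup inequality on this space. It remains to approximate in $L^p$ and in energy, by functions of $W^{1,p}(\omega)$, any other $u$ with $E_0(u)<\infty$.

If $\alpha>0$, then $p=1$ and $u\in BV(\omega)$. We take a strictly converging sequence in $W^{1,1}(\omega)$. The nonlocal terms converge by dominated convergence in $h=x-y$, thanks to \eqref{transl}.

Let $\alpha=0$. For planar $u$, averaging over $S$ shows that $K(r,u):=K_\e(r,u)$ can be computed with planar competitors, and is independent of $\e$. Choose $u_\rho\in W^{1,p}(\omega)$ with $\|u-u_\rho\|_p+\rho\|\nabla u_\rho\|_p\le2K(\rho,u)$. Then $u_\rho\to u$ in $L^p$ as $\rho\to0$. By \eqref{Kmono},
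\[
K(r,u_\rho)\le r\|\nabla u_\rho\|_p\le2K(r,u)\ \ \hbox{if }r\le\rho,\qquad
K(r,u_\rho)\le K(r,u)+\|u-u_\rho\|_p\le3K(r,u)\ \ \hbox{if }r\ge\rho.
\]
Lemma \ref{lem-K} gives $G_r^{\rm h}(u_\rho)\le CG^{\rm h}_r(u)$ for all $r\le R$. Since $j_0$ is radial and nonincreasing, on planar functions $E_0=\int_{(0,R]}r^nG_r^{\rm h}\,d\nu(r)$ for a positive measure $\nu$. Hence $E_0(u_\rho)\to E_0(u)$ by dominated convergence.
\end{proof}

\subsection{Gagliardo seminorms}
We set
\[
a(s)=p(1-s)-k,\qquad L(\e,s)=\frac1{1-s}\int_\e^1r^{a(s)-1}dr,\qquad I(s)=(1-s)\iint_{S^2}|t-\tau|^{a(s)}dt\,d\tau.
\]
For every $\rho>0$ we have $(1-s)\int_{\{|t|<\rho\}}|t|^{a(s)}dt=\sigma_k\rho^{p(1-s)}/p$. Therefore $I$ extends continuously to $[0,1]$, with $I(1)=\sigma_k/p$.

\begin{theorem}[Uniform dimension reduction]\label{thm-gag}
For all $s\in(0,1)$, all $\e$, and all $v$ with zero mean,
\begin{equation}\label{poincare}
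L(\e,s)\,\|v\|_p^p\le C\cA_\e(v).
\end{equation}
Let $s_\e\in(0,1)$, $s_\e\to s_0\in[0,1]$, and $E_\e=\cA_\e/L(\e,s_\e)$ with $s=s_\e$. Sequences with zero mean and bounded energy are precompact in $L^p(\Omega)$. The functionals $E_\e$ Mosco converge to the functional that is infinite on non-planar functions, and otherwise equals
\[
\begin{cases}
a(s_0)(1-s_0)\,\lfloor u\rfloor^p_{s_0+k/p}(\omega)&\hbox{if }s_0+\frac kp<1,\\[2mm]
\displaystyle2\pi^{\frac{n-1}2}\,\frac{\Gamma(\frac{p+1}2)\,\Gamma(1-\frac{a(s_0)}2)}{\Gamma(\frac{d+s_0p}2)}\,I(s_0)\int_\omega|\nabla u|^p&\hbox{if }s_0+\frac kp\ge1.
\end{cases}
\]
\end{theorem}

\begin{proof}
We write $a=a(s)$ and $L=L(\e,s)$, so that $q=n+p-a$. By \eqref{gsize},
\[
\int_{B_1}|h|^pg_\e\,dh\simeq\frac{\e^a}{1-s}+\int_\e^1r^{a-1}dr\ge cL.
\]
The last inequality is clear if $1-s\ge\frac k{2p}$. Otherwise $a\le-\frac k2$, and the integral on the right is at most $2\e^a/k$. Proposition \ref{prop-key} with $\rho=1$ and the Poincar\'e inequality in $\omega$ give \eqref{poincare}.

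For the other claims we apply Theorem \ref{thm-gen} to $\mu_\e=L^{-1}|h|^pg_\e\,dh$, with $s=s_\e$. Note that $|h|^pg_\e\le|h|^{a-n}$. Let $a_0=a(s_0)$.

If $a_0>0$, then $1/L\to a_0(1-s_0)$. Dominated convergence gives $\alpha=0$ and $j_0=a_0(1-s_0)|h|^{-d-s_0p}$, which is not integrable.

If $a_0\le0$, then $L\to\infty$ by Fatou's lemma, so that $\mu_\e\to0$ away from the origin. We claim that the total mass tends to
\begin{equation}\label{alpha}
\alpha=\sigma_n\frac{\Gamma(\frac{n+p}2)\,\Gamma(1-\frac{a_0}2)}{\Gamma(\frac{n+p-a_0}2)}\,I(s_0).
\end{equation}
This concludes the proof, since $\sigma_nc_{n,p}=2\pi^{\frac{n-1}2}\Gamma(\frac{p+1}2)/\Gamma(\frac{n+p}2)$.

Suppose first that $a_0=0$. Then $s_0<1$, and $\e^{-a}L\ge\int_1^{1/\e}r^{a-1}dr\to\infty$. For fixed $M>1$, \eqref{gsize} gives $\mu_\e(B_{M\e})\le C_M\e^a/((1-s)L)\to0$. Outside $B_{M\e}$ we have $|h|^pg_\e=(1+O(M^{-2}))|h|^{a-n}$. Letting $\e\to0$ and then $M\to\infty$, the mass tends to $\sigma_n(1-s_0)$, which is \eqref{alpha}.

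Suppose now that $a_0<0$. Then $L=(1+o(1))\,\e^a/(|a|(1-s))$, and the integral defining the mass may be extended to $\R^n$ with an error $O(1/L)$. Formula \eqref{alpha} follows by taking $b=\e|t-\tau|$ in the Beta integral
\[
\int_0^\infty\frac{r^{n+p-1}\,dr}{(r^2+b^2)^{(n+p-a)/2}}=b^a\,\frac{\Gamma(\frac{n+p}2)\Gamma(-\frac a2)}{2\,\Gamma(\frac{n+p-a}2)}.\qedhere
\]
\end{proof}

\begin{remark}[Comparison with \cite{BPS}]\rm
For $p=2$ and $S=(0,1)$ the scale is $\e^2L=(\e^2-\e^{3-2s})/((1-s)(1-2s))$, read as $2\e^2|\log\e|$ at $s=\frac12$. We recover the limits in \cite[Section 4]{BPS}, together with all transitions $s_\e\to\frac12$. For $k=1$ and general $p$ the threshold is $s=1-\frac1p$, where the scales $\e^2$ and $\e^{1+p-sp}$ coincide. This corrects the value $\frac1p$ in \cite[Section 6]{BPS}.
\end{remark}

\section{The next term in the development}
In this section $p=2$, $S=(0,1)$, and $s\in(0,1)$ is fixed, so that $q=n+1+2s$. Constants may also depend on $s$ and on the auxiliary exponents below. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the product of $L^2$, and use the same letter for a quadratic form and its bilinear form. With $g_0(h)=|h|^{-q}$ we have
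\begin{equation}\label{gbounds}
g_\e\simeq g_0\,(1\wedge|h|/\e),\qquad0\le g_0-g_\e\le Cg_0\,(1\wedge\e^2/|h|^2).
\end{equation}
On radial functions, the measure $g_0\,dh$ acts as $\sigma_nr^{-2-2s}dr$.

\subsection{Statement of the result}
For $h\in\R^n$ let $\omega_h=\omega\cap(\omega-h)$, and define
\begin{gather*}
Q_h(u,w)=\int_{\omega_h}\big(u(x+h)-u(x)\big)\big(w(x+h)-w(x)\big)\,dx,\\
P_h(u,w)=\int_\omega(h\cdot\nabla u)(h\cdot\nabla w)\,dx,\qquad Z_h=Q_h-P_h.
\end{gather*}
Let $\chi=0$ if $s<\frac12$, $\chi=1_{B_1}$ if $s=\frac12$, and $\chi=1$ if $s>\frac12$. The ingredients of \eqref{formal} are
\[
\cD(u)=\int_\omega|\nabla u|^2dx,\qquad\cB=\int_{\R^n}g_0\,(Q_h-\chi P_h)\,dh,\qquad\ell_\e=\frac1n\int_{\R^n}|h|^2\big(g_\e-(1-\chi)g_0\big)\,dh.
\]
In the Appendix we check that $\ell_\e$ is given by \eqref{formal} and \eqref{kappa}. For $s<\frac12$ we have $\cB(u)=\lfloor u\rfloor_{s+1/2}^2(\omega)$. For $s\ge\frac12$, Lemma \ref{lem-diff} below shows that $\cB$ is a bounded form on $H^{1+\theta}(\omega)$ whenever $s-\frac12<\theta<\frac12$.

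For small $\e$ we normalize the energy as $F_\e=\cA_\e/\Lambda_\e$. The factor $\Lambda_\e$, the limit $F_0$ with domain $H^m(\omega)$, the correction $F_1$ and its size $\delta_\e>0$ are as follows:
\[
\begin{array}{c|ccccc}
&\Lambda_\e&F_0&m&F_1&\delta_\e\\ \hline
s<\frac12\rule{0pt}{4.5mm}&1&\cB&s+\frac12&-\cD&-\ell_\e\\[1mm]
s\ge\frac12&\ell_\e&\cD&1&\cB&1/\ell_\e
\end{array}
\]
Thus $\delta_\e\simeq\e^{|2s-1|}$ if $s\ne\frac12$, and $\delta_\e\simeq1/|\log\e|$ if $s=\frac12$.

Let $L^2_0$ be the space of functions in $L^2(\Omega)$ with zero mean. For $f\in L^2_0$, let $T_\e f\in L^2_0$ be the minimizer of $F_\e(v)-2\langle f,v\rangle$ on $H^s(\Omega)$. Let $T_0f\in L^2_0$ be the minimizer of $F_0(u)-2\langle f,u\rangle$ on $H^m(\omega)$. Both $T_\e$ and $T_0$ are compact self-adjoint operators on $L_0^2$.

\begin{theorem}[Two-term expansion and sharp rate]\label{thm-main}
The formula $\langle T_1f,f'\rangle=F_1(T_0f,T_0f')$ defines a bounded self-adjoint operator on $L_0^2$. For every $\gamma\in(|2s-1|,1)$ and all small $\e$, in the operator norm,
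\begin{equation}\label{expansion}
\|T_\e-T_0+\delta_\e T_1\|\le C(\delta_\e^2+\e^\gamma)=o(\delta_\e).
\end{equation}
Moreover, $T_0$ and $T_1$ are linearly independent, and
\begin{equation}\label{sharp}
c\,\delta_\e\le\inf_{\lambda\in\R}\|\lambda T_\e-T_0\|\le\|T_\e-T_0\|\le C\delta_\e.
\end{equation}
\end{theorem}

Since the minimum of $F_\e-2\langle f,\cdot\rangle$ is $-\langle T_\e f,f\rangle$, estimate \eqref{expansion} gives in particular
\[
\min\big(F_\e-2\langle f,\cdot\rangle\big)=\min\big(F_0-2\langle f,\cdot\rangle\big)+\delta_\e F_1(T_0f)+o(\delta_\e).
\]

\subsection{Two lemmas on Lipschitz domains}
For $m=1$ the following result is well known \cite{Savare}. We give a proof that covers all cases.

\begin{lemma}[Gain of half a derivative]\label{lem-reg}
If $0\le\theta<s\wedge\frac12$, then $\|T_0f\|_{H^{1+\theta}(\omega)}\le C\|f\|$.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$ and $u=T_0f$, so that $\|u\|_{H^m(\omega)}\le C$. We show that a bound on $u$ in $H^\beta(\omega)$, with $0<\beta\le1$, implies a bound in $H^{m+\beta'}(\omega)$ for all $0<\beta'<\beta/2$. Since $m+\frac\beta2-\beta\ge m-\frac12>0$, finitely many applications lead to $\beta=1$. One more application proves the lemma, because $m-\frac12=s\wedge\frac12$.

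Let $x_0\in\overline\omega$. As $\omega$ is Lipschitz, there are $\rho>0$ and a nonempty open cone $\mathcal C$ with vertex $0$ such that $x+h\in\omega$ whenever $x\in\omega\cap B_{2\rho}(x_0)$ and $h\in\mathcal C\cap B_\rho$. Take $\phi\in C_c^\infty(B_{2\rho}(x_0);[0,1])$ equal to $1$ on $B_\rho(x_0)$. For small $h\in\mathcal C$, the map $\Phi_h(x)=x+\phi(x)h$ is a diffeomorphism of $\R^n$ with $|\nabla\Phi_h-\mathrm{Id}|\le C|h|$ and $\Phi_h(\omega)\subset\omega$. For $u^h=u\circ\Phi_h$ we then have
\[
F_0(u^h)\le(1+C|h|)F_0(u),\qquad\|u^h-u\|\le C|h|^\beta\|u\|_{H^\beta(\omega)}.
\]
The first inequality is a change of variables. The second follows by interpolation between $\beta=0$ and $\beta=1$. By the Euler--Lagrange equation,
\[
F_0(u^h-u)=F_0(u^h)-F_0(u)-2\langle f,u^h-u\rangle\le C|h|^\beta,
\]
and therefore $\|u^h-u\|_{H^m(\omega)}\le C|h|^{\beta/2}$.

Let $\zeta\in C_c^\infty(B_\rho(x_0))$, and let $\eta\in C_c^\infty(\mathcal C\cap B_1)$ have integral $1$. For small $r$ set $u_r(x)=\zeta(x)\int u(x+rh)\eta(h)\,dh$ on $\omega$. Then
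\[
u_r-\zeta u=\zeta\int(u^{rh}-u)\,\eta\,dh,\qquad\nabla u_r=\nabla\zeta\int u^{rh}\eta\,dh-\frac\zeta r\int(u^{rh}-u)\nabla\eta\,dh.
\]
Hence $\|u_r-\zeta u\|_{H^m}\le Cr^{\beta/2}$ and $\|u_r\|_{H^{m+1}}\le Cr^{\beta/2-1}$. By interpolation, $\|u_r-u_{r/2}\|_{H^{m+\beta'}}\le Cr^{\beta/2-\beta'}$. Summing over dyadic $r$ bounds $\zeta u$ in $H^{m+\beta'}(\omega)$, and a partition of unity completes the proof.
\end{proof}

\begin{lemma}[Difference quotients up to the boundary]\label{lem-diff}
Let $\theta,\theta'\in[0,\frac12)$ and $\|u\|_{H^{1+\theta}(\omega)}\le1$. For all $h\ne0$ and $r>0$,
\begin{align}
|Z_h(u,w)|&\le C|h|^2(1\wedge|h|)^{\theta+\theta'}\|\nabla w\|_{H^{\theta'}(\omega)},\label{Zest}\\
|Q_h(u,w)|&\le C|h|^{1+\theta}\|w\|,\label{Qest}\\
|h|^{-2}|P_h(u,w)|+|\cD(u,w)|&\le Cr^{\theta-1}\big(\|w\|+r\|\nabla w\|\big).\label{Pest}
\end{align}
\end{lemma}

\begin{proof}
For $|h|>R$ we have $Q_h=0$, and the first two estimates are trivial. Let $|h|\le R$. Extend $u$ to $H^{1+\theta}(\R^n)$, let $U$ be its derivative in the direction $h/|h|$, and set $U_0=1_\omega U$. Let $\mathcal M$ be the averaging operator $\mathcal MU=\int_0^1U(\cdot+lh)\,dl$, so that $u(\cdot+h)-u=|h|\mathcal MU$.

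The functions $1_{\omega_h}\mathcal MU$ and $\mathcal MU_0$ coincide outside $\Sigma=\{\operatorname{dist}(\cdot,\partial\omega)\le|h|\}$. By \eqref{hardy},
\begin{equation}\label{layer}
\|\mathcal MU\|_{L^2(\Sigma)}+\|\mathcal MU_0\|_{L^2(\Sigma)}\le C|h|^\theta,\qquad\|U_0\|_{H^\theta(\R^n)}\le C.
\end{equation}

To prove \eqref{Zest}, we may assume that $w$ has zero mean and $\|\nabla w\|_{H^{\theta'}}\le1$. Define $W$ and $W_0$ from $w$ in the same way. Then \eqref{layer} and its analogue for $W$ give
\[
|h|^{-2}Z_h(u,w)=\int_{\R^n}\big(\mathcal MU_0\,\mathcal MW_0-U_0W_0\big)\,dx+O(|h|^{\theta+\theta'}).
\]
The Fourier multiplier of $\mathcal M^*\mathcal M-\mathrm{Id}$ is $\big(\frac{\sin(h\cdot\xi/2)}{h\cdot\xi/2}\big)^2-1$, whose modulus is at most $(|h||\xi|)^{\theta+\theta'}$. Plancherel's theorem yields \eqref{Zest}.

To prove \eqref{Qest}, extend $w\in L^2(\omega)$ by zero and set $\varphi=1_{\omega_h}\mathcal MU$. Then $Q_h(u,w)=|h|\int(\varphi(\cdot-h)-\varphi)\,w\,dx$, and by \eqref{layer}
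\[
\|\varphi(\cdot-h)-\varphi\|\le2\|\varphi-\mathcal MU_0\|+\|U_0(\cdot-h)-U_0\|\le C|h|^\theta.
\]

Finally, with $h'=rh/|h|$ we have $|h|^{-2}P_h=r^{-2}(Q_{h'}-Z_{h'})$, while $\cD$ is the sum of $P_e$ over an orthonormal basis. So \eqref{Pest} follows from \eqref{Qest} and from \eqref{Zest} with $\theta'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Choose $\theta<s\wedge\frac12$ so close to $s\wedge\frac12$ that
\[
\theta>(s-\tfrac12)^+,\qquad\theta\notin\{2s-1,\tfrac12-s\},\qquad2\theta+(1-2s)^+\ge\gamma.
\]
The last condition gives
\begin{equation}\label{theta}
\e^{1-2s+2\theta}/\Lambda_\e\le C\e^\gamma.
\end{equation}
Let $\|f\|\le1$ and $u=T_0f$. By Lemma \ref{lem-reg}, $\|u\|_{H^{1+\theta}}\le C$. Since $F_1$ is bounded on $H^{1+\theta}(\omega)$, the operator $T_1$ is well defined and bounded. We first expand $F_\e(u)$, and then show that $u$ minimizes the $\e$-problem up to an error $o(\delta_\e)$.

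\smallskip
{\bf Step 1.} {\em Expansion on planar functions.}
For $w\in H^1(\omega)$ we have $\cA_\e(u,w)=\int g_\e Q_h(u,w)\,dh$. The mean of $P_h$ over $|h|=r$ is $r^2\cD/n$. So the definition of $\ell_\e$ gives
\begin{equation}\label{ident}
\cA_\e(u,w)=\ell_\e\cD(u,w)+\cB_\e(u,w),\qquad\cB_\e:=\int\big(g_\e Z_h+(1-\chi)g_0P_h\big)\,dh.
\end{equation}
Whenever the integral defining $\cB(u,w)$ converges absolutely,
\begin{equation}\label{BB}
\cB_\e(u,w)-\cB(u,w)=\int(g_\e-g_0)Z_h(u,w)\,dh.
\end{equation}
Take $w=u$. By \eqref{gbounds}, and \eqref{Zest} with $\theta'=\theta$, the right-hand side is bounded in modulus by
\[
C\int_0^\infty r^{2\theta-2s}(1\wedge\e^2/r^2)\,dr=C\e^{1-2s+2\theta}.
\]
Dividing by $\Lambda_\e$ and using \eqref{theta}, we obtain
\begin{equation}\label{step1}
F_\e(u)=F_0(u)+\delta_\e F_1(u)+O(\e^\gamma).
\end{equation}

{\bf Step 2.} {\em Decomposition of the residual.}
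In Steps 2--4 we prove that
\begin{equation}\label{residual}
|F_\e(u,v)-\langle f,v\rangle|\le C(\delta_\e+\e^{\gamma/2})\qquad\hbox{for all $v\in H^s(\Omega)$ with }F_\e(v)\le1.
\end{equation}
Write $K(r)=K_\e(r,v)$ and $M(r)=\int_{B_r}|h|^2g_\e\,dh$. For $\e\le r\le1$, \eqref{gbounds} gives $M(r)\ge c\,r^{1-2s}$. Since $N_\e(r)\ge M(r)/r^2$, Proposition \ref{prop-key} provides $w_r\in H^1(\omega)$ with
\begin{equation}\label{wr}
\|v-w_r\|+r\|\nabla w_r\|\le CK(r)\le Cr\big(\Lambda_\e/M(r)\big)^{1/2}.
\end{equation}
Set $\rho=\e$ if $s\neq\frac12$, and $\rho=\sqrt\e$ if $s=\frac12$. By \eqref{gbounds},
\begin{equation}\label{Mrho}
M(\rho)\simeq\e^{1-2s}\ \ \hbox{if }s\neq\tfrac12,\qquad M(\rho)\simeq\Lambda_\e\ \ \hbox{if }s\ge\tfrac12.
\end{equation}
Let $w=w_\rho$ and $z=v-w$. Since $\langle f,w\rangle=F_0(u,w)$,
\begin{equation}\label{split}
F_\e(u,v)-\langle f,v\rangle=F_\e(u,z)+\big(F_\e(u,w)-F_0(u,w)\big)-\langle f,z\rangle.
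\end{equation}
In all cases \eqref{wr} and \eqref{Mrho} give $\|z\|\le C\sqrt\e$, which takes care of the last term.

\smallskip
{\bf Step 3.} {\em The non-planar part.}
Since $u$ is planar, for each $h\neq0$ we may exchange $t$ and $\tau$ in one of the two values of $z$. This gives
\[
\cA_\e(u,z)=\int_{\R^n}\int_0^1g_\e^t(h)\,Q_h(u,z(\cdot,t))\,dt\,dh.
\]
By \eqref{jt}, $|\cA_\e(u,z)|\le C\int g_\e\,\Psi\,dh$, where $\Psi(h)=\int_0^1|Q_h(u,z(\cdot,t))|\,dt$.

For $|h|\le\rho$, choose $\tilde w\in H^1(\Omega)$ with $\|v-\tilde w\|+|h|\,\|\nabla_\e\tilde w\|\le2K(|h|)$. By \eqref{wr} and \eqref{Kmono},
\[
\|\tilde w-w\|+\rho\|\nabla_x(\tilde w-w)\|\le C\rho\,K(|h|)/|h|.
\]
Split $z=(v-\tilde w)+(\tilde w-w)$. On each horizontal slice, apply \eqref{Qest} to the first term. To the second apply $Q_h=P_h+Z_h$, with \eqref{Pest} for $r=\rho$ and \eqref{Zest} for $\theta'=0$. We obtain
\[
\Psi(h)\le C\rho^\theta|h|\,K(|h|).
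\]
The Cauchy--Schwarz inequality, \eqref{AK} and $\cA_\e(v)\le\Lambda_\e$ then give
\[
\int_{B_\rho}g_\e\Psi\,dh\le C\rho^\theta\big(M(\rho)\Lambda_\e\big)^{1/2}.
\]
For $|h|>\rho$ we use \eqref{Qest} directly. Since $\theta<2s$, \eqref{wr} and $M(\rho)\ge c\rho^{1-2s}$ give
\[
\int_{\R^n\setminus B_\rho}g_\e\Psi\,dh\le C\rho^{\theta-2s}\|z\|\le C\rho^\theta\big(M(\rho)\Lambda_\e\big)^{1/2}.
\]
Hence $|F_\e(u,z)|\le C\rho^\theta(M(\rho)/\Lambda_\e)^{1/2}$. For $s\neq\frac12$ this is at most $C\e^{\gamma/2}$, by \eqref{Mrho} and \eqref{theta}. For $s=\frac12$ it is at most $C\e^{\theta/2}\le C\delta_\e$.

\smallskip
{\bf Step 4.} {\em The planar part.}
Let first $s\ge\frac12$. Then $\|\nabla w\|\le C$ by \eqref{wr} and \eqref{Mrho}, and $F_\e(u,w)-F_0(u,w)=\delta_\e\cB_\e(u,w)$ by \eqref{ident}. By \eqref{Zest}, the contribution of $|h|<1$ to $\cB_\e(u,w)$ is at most
\[
C\int_0^1r^{\theta-2s}(1\wedge r/\e)\,dr\le C(1+\e^{1-2s+\theta}).
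\]
The contribution of $|h|>1$ is bounded. For $s>\frac12$ this is because $|h|^2g_0$ is integrable there. For $s=\frac12$ the integrand is $g_\e Q_h+(g_0-g_\e)P_h$, whose modulus is at most $Cg_0$. Therefore
\[
|F_\e(u,w)-F_0(u,w)|\le C(\delta_\e+\e^\theta)\le C(\delta_\e+\e^{\gamma/2}).
\]

Let now $s<\frac12$. By \eqref{ident} and \eqref{BB},
\[
F_\e(u,w)-F_0(u,w)=\ell_\e\cD(u,w)+\int(g_\e-g_0)Z_h(u,w)\,dh.
\]
In this case the right-hand side of \eqref{wr} is at most $Cr^{s+1/2}$. By \eqref{gbounds} and \eqref{Zest}, the integral is bounded by $C\e^{1-2s+\theta}\|\nabla w\|\le C\e^{1/2-s+\theta}$. To estimate $\cD(u,w)$, let $r_i=2^i\e$, choose $i_0$ with $r_{i_0}\in(\frac12,1]$, and write $w=w_{r_{i_0}}+\sum_{0\le i<i_0}(w_{r_i}-w_{r_{i+1}})$. Applying \eqref{Pest} with $r=r_i$ to the $i$-th term, we get
\[
|\cD(u,w)|\le C+C\sum_{0\le i<i_0}r_i^{\theta+s-1/2}\le C(1+\e^{\theta+s-1/2}).
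\]
So $|F_\e(u,w)-F_0(u,w)|\le C(\delta_\e+\e^{1/2-s+\theta})\le C(\delta_\e+\e^{\gamma/2})$. In view of \eqref{split}, this proves \eqref{residual}.

\smallskip
{\bf Step 5.} {\em Expansion of the operators.}
Let $v_\e=T_\e f$. The left-hand side of \eqref{residual} is $|F_\e(u-v_\e,v)|$, so that
\[
0\le F_\e(u)-2\langle f,u\rangle+\langle f,v_\e\rangle=F_\e(u-v_\e)\le C(\delta_\e^2+\e^\gamma).
\]
Inserting \eqref{step1} and $F_0(u)=\langle f,u\rangle$, we find
\[
\big|\langle(T_\e-T_0+\delta_\e T_1)f,f\rangle\big|\le C(\delta_\e^2+\e^\gamma)\qquad\hbox{whenever }\|f\|\le1.
\]
The operator is self-adjoint, and \eqref{expansion} follows.

\smallskip
{\bf Step 6.} {\em Optimality.}
Up to an additive constant, every $u\in C_c^\infty(\omega)$ has the form $T_0f$. If $s\ge\frac12$, take $f=-\Delta u$. If $s<\frac12$, take $f(x)=2\,{\rm p.v.}\int_\omega(u(x)-u(y))g_0(x-y)\,dy$, which is bounded because $q<n+2$. If $T_1$ were a multiple of $T_0$, the ratio $\cB(u)/\cD(u)$ would therefore be constant on $C_c^\infty(\omega)\setminus\{0\}$.

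For such $u$, extension by zero gives $0\le Q_h(u)\le P_h(u)\wedge4\|u\|^2$. Splitting the integral at $|h|=r<1$, we obtain
\begin{align*}
0<\cB(u)&\le Cr^{1-2s}\,\cD(u)+C_r\|u\|^2&&\hbox{if }s<\tfrac12,\\
\cB(u)&\le-\frac{\sigma_n}n\Big(\int_r^1l^{-2s}dl\Big)\cD(u)+C_r\|u\|^2&&\hbox{if }s\ge\tfrac12.
\end{align*}
The quotient $\|u\|^2/\cD(u)$ can be made arbitrarily small. So the ratio takes arbitrarily small positive values in the first case, and is unbounded below in the second. Hence $T_0$ and $T_1$ are linearly independent. By \eqref{expansion}, for small $\e$ and all $\lambda\in\R$,
\[
\|\lambda T_\e-T_0\|\ge\|(\lambda-1)T_0-\lambda\delta_\e T_1\|-|\lambda|\,o(\delta_\e)\ge c\big(|\lambda-1|+|\lambda|\delta_\e\big)\ge c\,\delta_\e.
\]
The upper bound in \eqref{sharp} is immediate from \eqref{expansion}.\qed

\subsection{Asymptotic behaviour of the eigenvalues}
Let $\lambda_1^\e\le\lambda_2^\e\le\cdots$ be the positive eigenvalues of the form $F_\e$ in $L^2(\Omega)$. Up to a common factor, these are the Neumann eigenvalues of the regional fractional Laplacian on $\Omega_\e$. Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of $F_0$ in $L^2(\omega)$.

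\begin{corollary}[Two-term spectral asymptotics]
Let $\lambda=\lambda_{i+1}=\dots=\lambda_{i+N}$ have multiplicity $N$. Let $\beta_1\le\dots\le\beta_N$ be the eigenvalues of $F_1$ restricted to its eigenspace, with respect to the $L^2$ product. Then, for every $\gamma<1$,
\[
\lambda^\e_{i+l}=\lambda+\delta_\e\beta_l+O(\delta_\e^2+\e^\gamma),\qquad l=1,\dots,N.
\]
If $s<\frac12$, or if $s>\frac12$ and $\omega$ is convex, all $\beta_l$ are negative. In these cases each eigenvalue converges from below, exactly at the rate $\e^{|2s-1|}$.
\end{corollary}

\begin{proof}
On the eigenspace we have $\langle T_1u,u\rangle=\lambda^{-2}F_1(u)$. By first-order perturbation theory for an isolated eigenvalue of a self-adjoint operator \cite[Chapter VII]{Kato}, the eigenvalues of $T_0-\delta_\e T_1$ near $1/\lambda$ are $\lambda^{-1}-\delta_\e\lambda^{-2}\beta_l+O(\delta_\e^2)$. By \eqref{expansion} and the min-max principle, they differ from $1/\lambda^\e_{i+l}$ by $O(\delta_\e^2+\e^\gamma)$. Taking reciprocals gives the expansion.

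For $s<\frac12$, the form $F_1=-\cD$ is negative on nonconstant functions. If $\omega$ is convex, Jensen's inequality along segments gives $Z_h(u)\le0$, and $Z_h=-P_h$ for $|h|>R$. So for $s>\frac12$ we have $\cB(u)=\int g_0Z_h(u)\,dh<0$ unless $u$ is constant.
\end{proof}

\section{Concluding remarks}
At leading order, the behaviour of a radial nonincreasing kernel on a thin set is determined by the limit of the measures $\mu_\e$. An atom at the origin produces a local energy, and the diffuse part produces a nonlocal one. For Gagliardo seminorms only one of the two survives in the limit. On films with $p=2$, the other reappears at the next order, and this makes the reduced model least accurate at $s=\frac12$.

Theorem \ref{thm-main} uses the quadratic structure, and is proved for $k=1$ and fixed $s$. We make no claim about the next term for $p\neq2$. The rate \eqref{sharp} is optimal, but we have not determined whether $\gamma=1$ is admissible in the remainder of \eqref{expansion}.

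\section{Appendix}
We compute $\ell_\e$. Let $s\neq\frac12$, $q=n+1+2s$ and $b>0$. We have
\[
\operatorname{div}\frac h{(|h|^2+b^2)^{q/2-1}}=\frac{(1-2s)|h|^2+nb^2}{(|h|^2+b^2)^{q/2}},\qquad
C_{s,d}:=\int_{\R^n}\frac{dh}{(1+|h|^2)^{q/2}}=\frac{\pi^{n/2}\Gamma(s+\frac12)}{\Gamma(s+\frac d2)}.
\]
The divergence theorem gives, as $r\to\infty$,
\[
(1-2s)\int_{B_r}\frac{|h|^2\,dh}{(|h|^2+b^2)^{q/2}}=\sigma_nr^{1-2s}-nC_{s,d}\,b^{1-2s}+o(1).
\]
The term $\sigma_nr^{1-2s}$ tends to $0$ if $s>\frac12$, and equals $(1-2s)\int_{B_r}|h|^2g_0\,dh$ if $s<\frac12$. In both cases
\[
\frac1n\int_{\R^n}|h|^2\Big((|h|^2+b^2)^{-q/2}-(1-\chi)g_0\Big)dh=\frac{C_{s,d}}{2s-1}\,b^{1-2s},
\]
and the integrand has constant sign. We take $b=\e|t-\tau|$ and integrate in $t$ and $\tau$. Since $\int_0^1\!\int_0^1|t-\tau|^{1-2s}dt\,d\tau=1/((1-s)(3-2s))$, we get $\ell_\e=\kappa_s\e^{1-2s}$. For $s>\frac12$ this is the constant of \cite{BPS}.

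Let $g_1$ be $g_\e$ with $\e=1$, and set $\Theta(s)=\frac1n\int|h|^2(g_1-1_{\{|h|>1\}}g_0)\,dh$. For $s=\frac12$, the change of variables $h=\e h'$ gives $\ell_\e=\frac{\sigma_n}n|\log\e|+\Theta(\frac12)$. The function $\Theta$ is continuous on $(0,1)$, and for $s\neq\frac12$ it equals $\kappa_s-\sigma_n/(n(2s-1))$. Hence $\Theta(\frac12)$ is one half of the derivative of $(2s-1)\kappa_s$ at $s=\frac12$, which is the constant $\kappa_*$ in \eqref{kappa}.

\begin{thebibliography}{99}

\bibitem{AT} N.~Ansini and A.~Tribuzio. Multiscale analysis and homogenization of nonlocal thin films. Preprint, 2026, arXiv:2605.05988.

\bibitem{BN} J.~P. Borthagaray and R.~H. Nochetto. Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains. {\em J. Funct. Anal.}, 284:109829, 2023.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In {\em Optimal Control and Partial Differential Equations}, pages 439--455. IOS, Amsterdam, 2001.

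\bibitem{Game} A.~Braides. A Game of Scales. Preprint, 2026, arXiv:2611.01142.

\bibitem{BPS0} A.~Braides, A.~Pinamonti, and M.~Solci. Asymptotic analysis of fractional Sobolev spaces on thin films in the low-integrability regime. Preprint, 2025, arXiv:2512.10620.

\bibitem{BPS} A.~Braides, A.~Pinamonti, and M.~Solci. Dimension reduction of fractional Sobolev seminorms on thin domains. Preprint, 2026, arXiv:2603.13968.

\bibitem{BS} A.~Braides and M.~Solci. A Bourgain--Brezis--Mironescu result for fractional thin films. Preprint, 2025, arXiv:2508.08874.

\bibitem{Brezis} H.~Brezis. How to recognize constant functions. A connection with Sobolev spaces. {\em Uspekhi Mat. Nauk}, 57(4):59--74, 2002.

\bibitem{DDP} E.~Davoli, G.~Di~Fratta, and V.~Pagliari. Sharp conditions for the validity of the Bourgain--Brezis--Mironescu formula. arXiv:2302.05653.

\bibitem{GS} L.~Gennaioli and G.~Stefani. Sharp conditions for the BBM formula and asymptotics of heat content-type energies. {\em Arch. Ration. Mech. Anal.}, 250(1):Paper No.~8, 2026.

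\bibitem{GKS} A.~Gogatishvili, P.~Koskela, and N.~Shanmugalingam. Interpolation properties of Besov spaces defined on metric spaces. {\em Math. Nachr.}, 283:215--231, 2010.

\bibitem{Grisvard} P.~Grisvard. {\em Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

\bibitem{JS} H.~Johnen and K.~Scherer. On the equivalence of the $K$-functional and moduli of continuity and some applications. In {\em Constructive Theory of Functions of Several Variables}, Lecture Notes in Math.~571, pages 119--140. Springer, Berlin, 1977.

\bibitem{Kato} T.~Kato. {\em Perturbation Theory for Linear Operators}. Second edition. Springer, Berlin, 1976.

\bibitem{LDR} H.~Le~Dret and A.~Raoult. The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity. {\em J. Math. Pures Appl.}, 74:549--578, 1995.

\bibitem{MY} W.~Ma and S.~Yang. Solvability of $L^2$-Neumann problems for fractional Laplace equations on bounded Lipschitz domains. Preprint, 2026, arXiv:2611.15103.

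\bibitem{McLean} W.~McLean. {\em Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, Cambridge, 2000.

\bibitem{PR} M.~C. Pereira and J.~D. Rossi. Nonlocal problems in thin domains. {\em J. Differential Equations}, 263:1725--1754, 2017.

\bibitem{PRS} M.~C. Pereira, J.~D. Rossi, and N.~Saintier. Fractional problems in thin domains. {\em Nonlinear Anal.}, 193:111471, 2020.

\bibitem{Ponce} A.~C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. {\em Calc. Var. Partial Differential Equations}, 19:229--255, 2004.

\bibitem{Savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. {\em J. Funct. Anal.}, 152:176--201, 1998.

\end{thebibliography}

\end{document}
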